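\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\def\SL{\mathrm{SL}(2,\mathbb{R})}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}

\begin{document}

\title[The Herman--Avila--Bochi formula by averaging]
{A proof of the Herman--Avila--Bochi formula by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Avila and Bochi for the mean growth
of a product of $2$ by $2$ matrices interlaced with a rotation.
One inequality follows by factoring a polynomial.
It is exact on average when the matrices are rotated independently,
and therefore it is always exact.
The formula for the spectral radius and the equality in Herman's bound for
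Lyapunov exponents follow.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponent of a linear cocycle can seldom be computed, but its
average over a family of cocycles is sometimes within reach.
In~\cite{Herman}, Herman composed an $\SL$-cocycle with the rotation $R_\theta$
of angle $\theta$, and used subharmonicity to bound from below the mean
exponent of the resulting family.
Avila and Bochi~\cite{AB} found that his bound is the exact value.
They derived this from an identity for finite products in $\SL$:
$$
\frac{1}{2\pi}\int_0^{2\pi} N(A_nR_\theta\cdots A_1R_\theta)\,d\theta
=\sum_{j=1}^n N(A_j),
\qquad
N(A)=\log\frac{\|A\|+\|A\|^{-1}}{2}.
$$

The work in proving this identity lies in going beyond an inequality.
In~\cite{AB} the angle is made complex, and a topological argument shows that
the two eigenvalues of the product have different moduli throughout a disk.
Baraviera, Lopes Dias and Duarte~\cite{BDD} gave a simpler proof by changes of
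variables on the projective line. It rests on the fact that certain circle maps
are Blaschke products fixing the origin, and so preserve Lebesgue measure.
Sadel~\cite{Sadel}, who extended the identity to pseudo-unitary groups, obtains
a holomorphic family of invariant subspaces from a fixed point theorem.

The shortest earlier argument we know comes from another subject.
After conjugation to $\mathrm{SU}(1,1)$, the identity can be rewritten as the
nonlinear Plancherel identity, which Tao and Thiele~\cite[Lemma~6]{TT} trace
back to Verblunsky~\cite{Verblunsky}.
There one extends an entry of the product to complex parameters, proves by an
induction with an indefinite Hermitian form that it has no zeros in a disk, and
applies the mean value property.

Each of these proofs has to control the product for complex values of the
parameter, in order to keep zeros, poles or branch points out of a disk.
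We show in this note that no such control is needed:
\emph{the inequality implies the equality}.
Replace each $A_j$ by $A_jR_{\varphi_j}$.
The right side of the identity does not change, and the left side is at least
as large for every $(\varphi_1,\dots,\varphi_n)$.
Averaging over the $\varphi_j$ makes the $n$ rotations independent, and then the
two sides agree, by the case of a single matrix.
So their difference is a continuous nonnegative function with mean zero, and it
vanishes.

The two ingredients of this argument are old.
The lower bound is a finite form of Herman's estimate, and the coefficient
that gives it also appears in \cite[Lemma~6]{AB} and \cite[Lemma~2]{TT}.
The average over independent rotations is the computation behind Furstenberg's
formula~\cite{Furstenberg} for rotation-invariant random products;
see \cite[\S 6]{AB}.
An average over one auxiliary angle is also used in \cite[\S 4]{AB}, to pass
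from the spectral radius to $N$.
What we have not found in the literature is the use of the independent average
to force equality in the lower bound.
Both ingredients are proved below in a few lines. The proof of the identity
assumes only Fubini's theorem, the power series of the logarithm and the
fundamental theorem of algebra.

\section{The formula}

\begin{notation}
We identify $\RR^2$ with $\CC$, so that the euclidean norm is $|\cdot|$ and
$R_\theta$ is multiplication by $e^{i\theta}$.
The operator norm of a matrix is $\|A\|$, its spectral radius is $\rho(A)$, and
$N(A)$ is as in the Introduction.
We put $\TT=\RR/2\pi\ZZ$. Integrals over $\TT$ and $\TT^n$ are always taken with
respect to Lebesgue measure normalized to have total mass one.
\end{notation}

The results to be proved are Theorems 1 and 2 of~\cite{AB}.

\begin{theorem}\label{T:norm}
For all $A_1,\dots,A_n\in\SL$,
$$
\int_\TT N(A_nR_\theta\cdots A_1R_\theta)\,d\theta=\sum_{j=1}^n N(A_j).
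$$
\end{theorem}

\begin{theorem}\label{T:radius}
For all $A_1,\dots,A_n\in\SL$,
$$
\int_\TT \log\rho(A_nR_\theta\cdots A_1R_\theta)\,d\theta=\sum_{j=1}^n N(A_j).
$$
\end{theorem}

We begin with a single matrix. Like any real-linear map of $\CC$, a matrix
$A\in\SL$ has the form $Aw=aw+b\bar w$ with $a,b\in\CC$.
Its determinant is $|a|^2-|b|^2=1$ and its norm is $|a|+|b|$.
Hence $\|A\|^{-1}=|a|-|b|$, and
\begin{equation}\label{E:N}
N(A)=\log|a|.
\end{equation}
The only integral we need is the simplest case of Jensen's formula:
\begin{equation}\label{E:Jensen}
\int_\TT\log|pe^{i\theta}+q|\,d\theta=\log\max\{|p|,|q|\}
\qquad(p,q\in\CC,\ |p|\neq|q|).
\end{equation}
To check it, factor out the larger term. What remains is
$\log|1-ue^{\pm i\theta}|$ with $|u|<1$. This is the real part of the uniformly
convergent series $-\sum_{k\geq1}u^ke^{\pm ik\theta}/k$, so it has mean zero.

From these two facts we recover \cite[Proposition~3]{AB}:

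\begin{proposition}\label{P:one}
If $A\in\SL$ and $w\neq0$, then
$$
\int_\TT\log|AR_\theta w|\,d\theta=N(A)+\log|w|.
$$
\end{proposition}

\begin{proof}
We have $|AR_\theta w|=|awe^{2i\theta}+b\bar w|$ and $|a|>|b|$.
By \eqref{E:Jensen} the integral is $\log|aw|$. Now use \eqref{E:N}.
\end{proof}

\section{Proof of Theorem~\ref{T:norm}}

Put $L=\sum_j N(A_j)$ and fix a unit vector $v$. We give each matrix its own
angle, and then average along the diagonal direction:
\begin{align*}
F(\varphi_1,\dots,\varphi_n)&=\log|A_nR_{\varphi_n}\cdots A_1R_{\varphi_1}v|,\\
G(\varphi_1,\dots,\varphi_n)&=\int_\TT F(\varphi_1+\theta,\dots,\varphi_n+\theta)\,d\theta.
\end{align*}
The matrices are invertible, so $F$ and $G$ are continuous functions on $\TT^n$.

\begin{lemma}\label{L:mean}
The mean of $G$ over $\TT^n$ is $L$.
\end{lemma}

\begin{lemma}\label{L:bound}
$G\geq L$ at every point of $\TT^n$.
\end{lemma}

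By the two lemmas, $G-L$ is continuous, nonnegative and has mean zero.
It therefore vanishes identically.
Writing $B_\theta=A_nR_\theta\cdots A_1R_\theta$, the equation $G(0)=L$ reads
$$
\int_\TT\log|B_\theta v|\,d\theta=L.
$$
This holds for every unit vector $v=e^{it}$.
Integrate over $t\in\TT$ and exchange the integrals. Since
$\int_\TT\log|B_\theta e^{it}|\,dt=N(B_\theta)$ by Proposition~\ref{P:one}, the
result is Theorem~\ref{T:norm}. It remains to prove the lemmas.

\subsection{Proof of Lemma~\ref{L:mean}}
Translations of $\TT^n$ preserve the measure, so $G$ has the same mean as $F$.
Integrate $F$ first in $\varphi_n$, then in $\varphi_{n-1}$, and so on.
By Proposition~\ref{P:one}, the integration in $\varphi_j$ removes the factor
$A_jR_{\varphi_j}$ and adds $N(A_j)$. We end with $L+\log|v|=L$. \qed

\subsection{Proof of Lemma~\ref{L:bound}}
Fix $\varphi\in\TT^n$ and write $A_jR_{\varphi_j}w=a_jw+b_j\bar w$.
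Rotations do not change norms, so $\log|a_j|=N(A_j)$ by \eqref{E:N}.
With $z=e^{i\theta}$, the vectors $w_0=v$ and
$w_j=A_jR_{\varphi_j+\theta}\,w_{j-1}$ satisfy
$$
w_j=a_j\,z\,w_{j-1}+b_j\,z^{-1}\,\overline{w_{j-1}}.
$$
Since $\bar z=z^{-1}$, induction shows that $w_j$ is a linear combination of
$z^{-j},\dots,z^{j}$ in which $z^j$ has coefficient $a_j\cdots a_1v$.
(The second summand contains no power above $z^{j-2}$.)
Thus $z^nw_n$ is a polynomial of degree $2n$, which we factor:
$$
z^nw_n=a_n\cdots a_1v\,\prod_{k=1}^{2n}(z-r_k).
$$
We have $|r_k|\neq1$, because $w_n\neq0$ for every $\theta$.
So \eqref{E:Jensen} gives
$$
G(\varphi)=\int_\TT\log|w_n|\,d\theta
=L+\sum_{k=1}^{2n}\log\max\{1,|r_k|\}\geq L.
$$
This proves the lemma, and with it Theorem~\ref{T:norm}. \qed

\begin{remark}
Once $G=L$ is known, the last display shows that all the $r_k$ lie in the open
unit disk. A statement of this kind is the key lemma in the proof of the
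nonlinear Plancherel identity \cite[Lemma~3]{TT}. Here it is a by-product.
\end{remark}

\section{Proof of Theorem~\ref{T:radius}}

We use the limit suggested in the remark of \cite[\S 4]{AB}.
Every $B\in\SL$ has $\|B\|\geq1$, and so
\begin{equation}\label{E:compare}
0\leq N(B)\leq\log\|B\|\leq N(B)+\log2.
\end{equation}
Theorem~\ref{T:norm}, applied to the list $A_1,\dots,A_n$ repeated $k$ times,
gives
$$
\int_\TT\frac1k\,N(B_\theta^{\,k})\,d\theta=L.
$$
By \eqref{E:compare}, the integrand lies between $0$ and $\sum_j\log\|A_j\|$.
As $k\to\infty$ it tends to
$\lim\frac1k\log\|B_\theta^{\,k}\|=\log\rho(B_\theta)$.
The theorem follows by bounded convergence. \qed

\section{Equality in Herman's inequality}

For completeness we deduce the statement about cocycles,
\cite[Theorem~12]{AB}, along the same lines as in \cite{AB} and \cite{Sadel}.
Let $T$ be a measure-preserving map of a probability space $(X,\mu)$, and let
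$A\colon X\to\SL$ be measurable, with $\log\|A\|$ integrable. Put
$$
u_n(\theta)=\frac1n\int_X
\log\|A(T^{n-1}x)R_\theta\cdots A(x)R_\theta\|\,d\mu(x).
$$
The sequence $nu_n(\theta)$ is subadditive, so $u_n(\theta)$ has a limit
$\lambda^+(AR_\theta)$, the upper Lyapunov exponent.
When $T$ is ergodic, the Furstenberg--Kesten theorem~\cite{FK} says that this
number is also the exponential growth rate of the norm of the product for
almost every $x$.

\begin{theorem}
Under these assumptions,
$$
\int_\TT\lambda^+(AR_\theta)\,d\theta=\int_X N(A(x))\,d\mu(x).
$$
\end{theorem}

\begin{proof}
Apply Theorem~\ref{T:norm} to $A(x),\dots,A(T^{n-1}x)$ and integrate in $x$.
By \eqref{E:compare}, Fubini's theorem and the invariance of $\mu$,
$$
0\leq\int_\TT u_n(\theta)\,d\theta-\int_X N(A(x))\,d\mu(x)\leq\frac{\log2}{n}.
$$
Since $0\leq u_n\leq\int_X\log\|A\|\,d\mu$, we may let $n\to\infty$ under the
integral sign.
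\end{proof}

\begin{thebibliography}{BDD}

\bibitem[AB]{AB}
A.~Avila and J.~Bochi,
\emph{A formula with some applications to the theory of Lyapunov exponents},
Israel J. Math. \textbf{131} (2002), 125--137; arXiv:math/0104103.

\bibitem[BDD]{BDD}
A.~T.~Baraviera, J.~Lopes Dias and P.~Duarte,
\emph{On the Herman--Avila--Bochi formula for Lyapunov exponents of
$\SL$-cocycles},
Nonlinearity \textbf{24} (2011), 2465--2476; arXiv:1004.4800.

\bibitem[F]{Furstenberg}
H.~Furstenberg,
\emph{Noncommuting random products},
Trans. Amer. Math. Soc. \textbf{108} (1963), 377--428.

\bibitem[FK]{FK}
H.~Furstenberg and H.~Kesten,
\emph{Products of random matrices},
Ann. Math. Statist. \textbf{31} (1960), 457--469.

\bibitem[H]{Herman}
M.~R.~Herman,
\emph{Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples
montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore
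de dimension $2$},
Comment. Math. Helv. \textbf{58} (1983), 453--502.

\bibitem[S]{Sadel}
C.~Sadel,
\emph{A Herman--Avila--Bochi formula for higher dimensional pseudo-unitary and
hermitian-symplectic cocycles},
Ergodic Theory Dynam. Systems \textbf{35} (2015); arXiv:1307.8414.

\bibitem[TT]{TT}
T.~Tao and C.~Thiele,
\emph{Nonlinear Fourier analysis},
IAS/Park City lecture notes (2003); arXiv:1201.5129.

\bibitem[V]{Verblunsky}
S.~Verblunsky,
\emph{On positive harmonic functions (second paper)},
Proc. London Math. Soc. (2) \textbf{40} (1936), 290--320.

\end{thebibliography}

\end{document}
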